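\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent{\sc Proof.}\ }{\qed\par\medskip}
\newcommand{\remark}{\noindent{\bf Remark.\ }}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\sfk}{\mathsf k}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ten}{\otimes}
\newcommand{\fml}{[\![\hbar]\!]}
\newcommand{\Uh}{U_\hbar}
\newcommand{\UU}{\widehat{\mathfrak U}}
\newcommand{\DY}{\mathsf{DY}}
\newcommand{\Mns}{\mathsf{Mns}}
\newcommand{\PROP}{\textsf{PROP}}
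\newcommand{\adm}{\mathrm{adm}}
\newcommand{\sint}{\mathrm{int}}
\newcommand{\aand}{\qquad\text{and}\qquad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[The transfer theorem for braided Coxeter categories]
{A short proof of the transfer theorem for braided Coxeter categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Appel and Toledano Laredo proved that the braided Coxeter structure given by
the $R$--matrices and quantum Weyl group operators of a quantised Kac--Moody
algebra $\Uh\g$ can be transferred to integrable, category $\cO$ modules over
$\g$. Their proof rests on a relative version of Etingof--Kazhdan quantisation.
We give a proof which needs only the ordinary one. The main point is a closed
formula, in terms of the Etingof--Kazhdan twist, for an isomorphism between
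the quantisation of a restricted module and the restriction of the quantised
module. All relative twists and De Concini--Procesi associators are then
explicit products of these isomorphisms and of Etingof--Kazhdan twists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $\g$ be a symmetrisable Kac--Moody algebra over a field $\sfk$ of
characteristic zero, with Dynkin diagram $D$. In \cite{ATL19}, Appel and
Toledano Laredo assemble the quantum Weyl group operators of $\Uh\g$ and the
$R$--matrices of its subalgebras $\Uh\g_B$, $B\subseteq D$, into a {\it braided
Coxeter category}, and transfer this structure to representations of $\g$.
This is one of the main steps in their computation of the monodromy of the
Casimir connection \cite{ATL24}. The goal of this paper is to give a short
proof of the transfer theorem.

\subsection{}\label{ss:main}

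The statement is the following \cite[1.18, 13.7, 13.8]{ATL19}. The terminology
is reviewed in Sections \ref{s:cox} and \ref{s:km}.

\begin{theorem}
Let $\g$ be an extended symmetrisable Kac--Moody algebra, and $\Phi$ a
factorisable associator, for example a Lie associator.
\begin{enumerate}
\item The categories $\cO^{\Phi,\sint}_{\infty,\g_B}$, $B\subseteq D$, form a
universal braided Coxeter category $\mathbb O^{\Phi,\sint}_{\infty,\g}$. Its
restriction functors are the standard ones, with suitable tensor structures,
and its vertical joins are trivial. The underlying pre--Coxeter structure is
\PROP ic, and trivial modulo $\hbar$.
\item The Etingof--Kazhdan functors restrict to equivalences
$\cO^{\Phi,\sint}_{\infty,\g_B}\to\cO^{\sint}_{\infty,\Uh\g_B}$, which are part
of an equivalence of braided Coxeter categories
$\mathbb O^{\Phi,\sint}_{\infty,\g}\to\mathbb O^{\sint}_{\infty,\Uh\g}$.
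In particular, the two sides define equivalent representations of the
generalised braid groups.
\end{enumerate}
\end{theorem}

\subsection{}

Two points in the formulation of \cite{ATL19} need care. Both already concern
the quantum structure which is to be transferred.

First, we define $\cO_\infty$ by the local finiteness of the action of the
positive Borel subalgebra, as Appel and Toledano Laredo do in \cite{ATL22}.
This makes it stable under restriction.

Second, the coproduct identity for the local monodromy $S_i$ involves the
$R$--matrix of $\mathfrak{sl}_2^{\alpha_i}$. In an extended Kac--Moody algebra,
this differs from the $R$--matrix of $\g_{\{i\}}$ by a central factor, which
is omitted in \cite{ATL19}. We show in \ref{ss:central} that the identity cannot
hold without this factor, and that a small change in the Cartan subalgebras
of the $\g_B$ makes the factor trivial. Our proof covers both choices.

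\subsection{}

The difficulty in Theorem \ref{ss:main} is the following. Let $\Q(\fb)$ be the
Etingof--Kazhdan quantisation of a Lie bialgebra $\fb$, and $H_\fb$ the
equivalence between Drinfeld--Yetter modules over $\fb$ and admissible ones
over $\Q(\fb)$. Given a split pair $\fa\to\fb\to\fa$, one needs a universal
isomorphism
\begin{equation}\label{eq:goal}
\gamma_{\fa,\fb}:\Res\circ H_\fb\Longrightarrow H_\fa\circ\Res
\end{equation}

The only earlier construction known to us is the subject of \cite{ATL18}. There,
restriction is represented by means of two generalised Verma modules $L_-$
and $N_+$, which give a relative fiber functor. Quantum analogues of $L_-$ and
$N_+$ are then defined, and identified with the quantisations of the classical
ones by working in a suitable colored \PROP.

\subsection{}

We obtain \eqref{eq:goal} directly. Let $L=U\fb/U\fb\cdot\fa$. For any
Drinfeld--Yetter $\fb$--module $V$, the identity of $V$ factors as
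\[V\xrightarrow{\ 1\ten-\ }L\ten V\xrightarrow{\ e_V\ }V\]
where the vector $1\in L$ is compatible with the inclusion $\fa\to\fb$, and
the map $e_V$ with the projection $\fb\to\fa$. Since $H_\fb$ is given by universal
formulae, both compatibilities survive quantisation. It is therefore enough to
insert the tensor structure $J^\fb$ of $H_\fb$ between the two maps, and set
\[\gamma_{\fa,\fb}(v)=e_V\bigl(J^\fb_{L,V}(1\ten v)\bigr)\]
This is a composition of three morphisms of Drinfeld--Yetter $\Q(\fa)$--modules,
and is the identity modulo $\hbar$. The module $N_+$, the relative fiber functor
and the quantum Verma modules are not needed, nor is any description of $H_\fb(L)$.

\subsection{}

Multiplying these isomorphisms along a maximal nested set gives the required
pre--Coxeter structure for any split diagrammatic Lie bialgebra, with vertical
joins which are trivial from the outset (Theorem \ref{ss:precox}).

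Applied to the Cartan subalgebra, \eqref{eq:goal} also shortens the
identification of $\Q(\fb)$ with the quantum Borel subalgebra of $\Uh\g$. The
proof of this fact in \cite{EK6}, on which \cite{ATL19} relies, uses the theorem
of Enriquez and Geer that quantisation commutes with duals and doubles \cite{EG}.
We replace it by a computation with two vectors of a Verma module.

\subsection{}

We take for granted the Etingof--Kazhdan construction for a single Lie bialgebra
(\ref{ss:EK}), without which the theorem cannot be stated, and the standard
properties of $\g$ and $\Uh\g$ quoted in Section \ref{s:km}. We use only
definitions from \cite{ATL19}, and none of the results of \cite{ATL18} on split
pairs.

Several ideas are borrowed. The module $L$ is the module $L_-$ of \cite{ATL18},
where functoriality in $\fb$ is also exploited, to compute its quantisation.
The description of restriction by coinvariants of $L\ten V$, which underlies
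$e_V$, comes from \v Severa's quantisation \cite[Sect.~4]{Se}; see also
\cite[Sect.~8]{ATL18}. Ratios of the isomorphisms \eqref{eq:goal} and products
along chains of subdiagrams are used in \cite{ATL18,ATL19}. Finally, the proof
of Proposition \ref{ss:DJ} begins like that of \cite[Prop.~3.1]{EK6}, and uses
Radford's projection \cite{Ra}.

\subsection{Outline of the paper}

Section \ref{s:ek} reviews Etingof--Kazhdan quantisation. In Section \ref{s:res},
we construct the isomorphism \eqref{eq:goal}. In Section \ref{s:cox}, we deduce
the transfer theorem for diagrammatic Lie bialgebras. Section \ref{s:km} deals
with Kac--Moody algebras, and completes the proof of Theorem \ref{ss:main}.

\section{Etingof--Kazhdan quantisation}\label{s:ek}

In this section, we fix conventions, state the result of Etingof and Kazhdan,
and record two of its elementary properties.

\subsection{Drinfeld--Yetter modules \cite{EK2}}

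A Drinfeld--Yetter module $V$ over a Lie bialgebra $(\fb,[\,,\,],\delta)$ has
an action $\pi:\fb\ten V\to V$ and a right coaction $\pi^*:V\to\fb\ten V$ such
that
\begin{equation}\label{eq:DY}
\pi^*(xv)=x\cdot\pi^*(v)-\delta(x)(1\ten v)
\end{equation}
where $x\in\fb$ acts on $\fb\ten V$ by $\ad x\ten 1+1\ten x$. Over a Hopf
algebra, the action $\rho$ and coaction $\rho^*$ are related by
\begin{equation}\label{eq:qDY}
\rho^*(xv)=(x_{(3)}\ten x_{(2)})\,\rho^*(v)\,(S^{-1}(x_{(1)})\ten 1)
\end{equation}
In both cases, $\one$ denotes the trivial module. Modules over $\sfk\fml$ are
assumed to be topologically free, and their sums and tensor products are
completed.

\subsection{Morphisms of pairs}\label{ss:pairs}

Let $V,W$ be Drinfeld--Yetter modules over $\fb,\fc$ respectively. A {\it
morphism of pairs} $(\phi,f):(\fb,V)\to(\fc,W)$ consists of a morphism of Lie
bialgebras $\phi$ and a map $f:V\to W$ such that
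\[f\circ\pi_V=\pi_W\circ(\phi\ten f)\aand\pi_W^*\circ f=(\phi\ten f)\circ\pi_V^*\]
A {\it split pair} consists of morphisms $\fa\xrightarrow{i}\fb\xrightarrow{p}\fa$
with $p\circ i=\id$. It defines a strict monoidal functor
$\Res(V,\pi,\pi^*)=(V,\pi\circ(i\ten\id),(p\ten\id)\circ\pi^*)$ from
Drinfeld--Yetter modules over $\fb$ to those over $\fa$. The same definitions
apply to Hopf algebras, and so does the following.

\begin{lemma}
If $(i,f):(\fa,X)\to(\fb,Y)$ and $(p,g):(\fb,Y)\to(\fa,Z)$ are morphisms of
pairs, then $f:X\to\Res Y$ and $g:\Res Y\to Z$ are morphisms of Drinfeld--Yetter
$\fa$--modules.
\end{lemma}
\begin{pf}
By definition, $f$ intertwines the actions of $\fa$ and $g$ its coactions.
For the other two identities, compose $\pi^*_Y\circ f=(i\ten f)\circ\pi_X^*$ with
$p\ten\id$, and precompose $g\circ\pi_Y=\pi_Z\circ(p\ten g)$ with $i\ten\id$.
\end{pf}

\subsection{Universal morphisms}\label{ss:univ}

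Consider the colored \PROP\ generated by a Lie bialgebra $\fb$ and
Drinfeld--Yetter modules $V_1,\ldots,V_n$, and close it under direct summands and
direct sums. It contains $U\fb=S\fb$, and is graded by the total number of
cobrackets and coactions. A {\it universal morphism} is a series
$\sum_{d\geqslant0}\hbar^dx_d$, where $x_d$ is a morphism of degree $d$. The
universal endomorphisms of $V_1\ten\cdots\ten V_n$ form an algebra $\UU^n$.
When $\fb$ comes with idempotent endomorphisms, such as $\theta=i\circ p$ for
a split pair, we add these to the generators, in degree $0$.

Universal morphisms can be evaluated on any Lie bialgebra and Drinfeld--Yetter
modules. Morphisms of pairs $(\phi,f_1),\ldots,(\phi,f_n)$ intertwine the
generators of the \PROP, and therefore all universal morphisms.

The proofs in Sections \ref{s:ek}--\ref{s:cox} take place in these \PROP s, so
that their conclusions hold for every Lie bialgebra over $\sfk$ and its modules
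over $\sfk\fml$. Formulae involving elements are shorthand for compositions of
morphisms.

\subsection{The Etingof--Kazhdan functor}\label{ss:EK}

Let $r=(\pi\ten\id)\circ(1\,2)\circ(\id\ten\pi^*)$ and $\Omega=r+r^{21}$. Fix an
associator $\Phi\in\UU^3$ \cite[9.3]{ATL19}. Let $\DY^\Phi_\fb$ be the category
of Drinfeld--Yetter $\fb$--modules over $\sfk\fml$, with associativity constraint
$\Phi$ and braiding $(1\,2)\circ e^{\hbar\Omega/2}$.

The following is due to Etingof and Kazhdan \cite[Part II]{EK1}, \cite[\S1.4]{EK2},
\cite[Thm.~4.1]{EK6}. An account in the present form, which includes the notion
of admissibility, is in \cite[Sect.~2 and 6]{ATL18}.\footnote{A module is
admissible if its coaction factors through Drinfeld's quantised formal group
$\Q(\fb)'\subset\Q(\fb)$.}

\begin{theorem}
There are universal morphisms which define, in the \PROP,
\begin{enumerate}
\item a Hopf algebra structure $\Q(\fb)$ on $S\fb$, equal to $U\fb$ modulo $\hbar$
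\item a Drinfeld--Yetter $\Q(\fb)$--module $H_\fb(V)=(V,\rho,\rho^*)$ such that
$H_\fb(\one)=\one$,
\[\rho|_{\fb\ten V}=\pi\mod\hbar\aand\rho^*=1\ten\id+\hbar\pi^*\mod\hbar^2\]
\item an isomorphism $J^\fb_{V,W}:H_\fb(V)\ten H_\fb(W)\to H_\fb(V\ten W)$ which
makes $H_\fb$ a braided monoidal functor, is the identity modulo $\hbar$, and is
the identity if $V$ or $W$ is $\one$.
\end{enumerate}
For any Lie bialgebra $\fb$ over $\sfk$, $H_\fb$ is an equivalence from
$\DY^\Phi_\fb$ to the category $\DY^\adm_{\Q(\fb)}$ of admissible Drinfeld--Yetter
$\Q(\fb)$--modules.
\end{theorem}

By \ref{ss:univ}, any morphism of pairs $(\phi,f):(\fb,V)\to(\fc,W)$ gives a
morphism of pairs
\begin{equation}\label{eq:nat}
(\Q(\phi),f):(\Q(\fb),H_\fb(V))\to(\Q(\fc),H_\fc(W))
\end{equation}
with the same underlying map $f$, where $\Q(\phi)=S\phi$.

\subsection{Fullness in the \PROP}\label{ss:full}

\begin{lemma}
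Let $V,W$ be Drinfeld--Yetter $\fb$--modules in one of the above \PROP s. If
$f=\sum\hbar^df_d$ is a morphism $H_\fb(V)\to H_\fb(W)$, then each $f_d$ is a
morphism of Drinfeld--Yetter $\fb$--modules.
\end{lemma}
\begin{pf}
This holds for $f_0$ by the congruences in Theorem \ref{ss:EK} (2). Thus $f_0$ is
a morphism $H_\fb(V)\to H_\fb(W)$, hence so is $(f-f_0)/\hbar$, and we conclude by
induction.
\end{pf}

\subsection{Direct sums}\label{ss:sums}

Let $\fb=\fb_1\oplus\fb_2$ as Lie bialgebras. On any Drinfeld--Yetter $\fb$--module,
the action and coaction of $\fb_1$ commute with those of $\fb_2$, by the module
and comodule axioms and \eqref{eq:DY}. Hence, morphisms built from $\fb_1$ commute
with those built from $\fb_2$. The associator $\Phi$ is {\it factorisable} if
$\Phi_\fb=\Phi_{\fb_1}\Phi_{\fb_2}$. Lie associators are factorisable, since
$\Omega_\fb=\Omega_{\fb_1}+\Omega_{\fb_2}$.

\begin{lemma}
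If $\Phi$ is factorisable, then $J^\fb=J^{\fb_1}J^{\fb_2}$.
\end{lemma}
\begin{pf}
Let $M_+^*=\widehat S\fb$ be the dual Verma module, $1_+:M_+^*\to\one$ the
projection to degree zero, and $\psi_V:V\to M_+^*\ten V$ the unique map such that
$\pi^*\circ\psi_V=0$ and $(1_+\ten\id)\circ\psi_V=\id$. By definition
\cite[Lemma 1.3, (1.5)]{EK2},
\[J^\fb_{V,W}=(1_+\ten\id\ten1_+\ten\id)\circ
\Phi_{1,3,24}^{-1}\,\Phi_{3,2,4}\,e^{-\hbar\Omega_{23}/2}\,\Phi_{2,3,4}^{-1}\,\Phi_{1,2,34}
\circ(\psi_V\ten\psi_W)\]
Now $M_+^*=M_{+,1}^*\ten M_{+,2}^*$, where $\fb_k$ acts and coacts on the $k$th
factor only. Each map in the formula is the product of its counterparts for
$\fb_1$ and $\fb_2$. This is clear for $1_+$ and $e^{-\hbar\Omega/2}$, holds by
assumption for $\Phi$, and by uniqueness for $\psi$. Since the maps for $\fb_1$
commute with those for $\fb_2$, the result follows.
\end{pf}

\section{Quantisation and restriction}\label{s:res}

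In this section, we prove that the Etingof--Kazhdan functor commutes with
restriction. Fix a split pair $\fa\xrightarrow{i}\fb\xrightarrow{p}\fa$, identify
$\fa$ with $i(\fa)$, and extend $\theta=i\circ p$ to an endomorphism of $U\fb$.

\subsection{The module $L$}\label{ss:L}

Let $M=U\fb$ be the Verma module of \cite[\S1.4]{EK2}. The action of $\fb$ is by
left multiplication, and the coaction is determined by $\pi^*(1)=0$ and
\eqref{eq:DY}. If $a\in\fa$, then $\pi^*(a)=-\delta(a)\in\fa\ten\fa$. By
\eqref{eq:DY}, the left ideal $M\fa$ is therefore a Drinfeld--Yetter submodule.
Set\footnote{$L$ exists in the \PROP, since $M\fa$ is the kernel of the idempotent
$x\mapsto x_{(1)}\theta(S(x_{(2)}))$.}
\[L=M/M\fa\]
and let $\eta:\one\to L$ map $1$ to $1$. This vector is killed by the action of
$\fa$ and by the coaction of $\fb$, so that
\begin{equation}\label{eq:eta}
(i,\eta):(\fa,\one)\to(\fb,L)
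\end{equation}
is a morphism of pairs.

\subsection{The evaluation map}\label{ss:ev}

For any Drinfeld--Yetter $\fb$--module $V$, define
\[e_V:M\ten V\to V\qquad\qquad e_V(x\ten v)=\theta(x_{(1)})S(x_{(2)})\,v\]
where the coproduct and antipode are those of $U\fb$. Note that $e_V(1\ten v)=v$.

\begin{lemma}
The map $e_V$ descends to $L\ten V$, and gives a morphism of pairs
\begin{equation}\label{eq:ev}
(p,e_V):(\fb,L\ten V)\to(\fa,\Res V)
\end{equation}
\end{lemma}
\begin{pf}
If $a\in\fa$, then $e_V(xa\ten v)=\theta(x_{(1)})(\theta(a)-a)S(x_{(2)})v=0$.
If $y\in\fb$, then
\[e_V(yx\ten v)=p(y)\,e_V(x\ten v)-e_V(x\ten yv)\]
which is the compatibility with the actions. For the coactions, set
\[\partial=(p\ten e_V)\circ\pi^*_{M\ten V}-\pi^*_{\Res V}\circ e_V:
M\ten V\to\fa\ten V\]
Apply \eqref{eq:DY} to both summands of $\partial(yw)$, for $w\in M\ten V$. The
two terms $\delta(p(y))(1\ten e_V(w))$ cancel, leaving
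$\partial(yw)=p(y)\cdot\partial(w)$. Moreover, $\partial(1\ten v)=0$ since
$\pi^*(1)=0$. Since $yx\ten v=y(x\ten v)-x\ten yv$, induction on $n$ shows that
$\partial(y_1\cdots y_n\ten v)=0$ for any $y_1,\ldots,y_n\in\fb$.
\end{pf}

\subsection{The intertwiner}\label{ss:gamma}

Define an endomorphism of $V$ by
\begin{equation}\label{eq:gamma}
\gamma_{\fa,\fb}=e_V\circ J^\fb_{L,V}\circ(\eta\ten\id_V)
\end{equation}
By naturality of $J^\fb$, one may replace $L$ by $M$ in this formula. The maps
$\eta$, $e_V$ and the action on $M$ have degree $0$, and the coaction on $M$ has
degree $1$. Thus $\gamma_{\fa,\fb}$ is a universal morphism, and in particular is
natural in $V$.

\begin{theorem}\hfill
\begin{enumerate}
\item $\gamma_{\fa,\fb}$ is the identity modulo $\hbar$. It is the identity if
$V=\one$ or $\fa=\fb$.
\item $\gamma_{\fa,\fb}$ is an isomorphism of Drinfeld--Yetter $\Q(\fa)$--modules
\[\Res H_\fb(V)\to H_\fa(\Res V)\]
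\item If $\Phi$ is factorisable, then
$\gamma_{\fa_1\oplus\fa_2,\fb_1\oplus\fb_2}=\gamma_{\fa_1,\fb_1}\gamma_{\fa_2,\fb_2}$.
\end{enumerate}
\end{theorem}
\begin{pf}
(1) We have $e_V\circ(\eta\ten\id)=\id$, and $L=\one$ if $\fa=\fb$. The claims
follow from Theorem \ref{ss:EK} (3).

(2) Apply \eqref{eq:nat} to \eqref{eq:eta} and \eqref{eq:ev}, and then Lemma
\ref{ss:pairs} to the split pair $\Q(\fa)\to\Q(\fb)\to\Q(\fa)$. This shows that
the first and last arrows in
\[\Res H_\fb(V)\xrightarrow{\eta\ten\id}
\Res\bigl(H_\fb(L)\ten H_\fb(V)\bigr)\xrightarrow{J^\fb_{L,V}}
\Res H_\fb(L\ten V)\xrightarrow{e_V}H_\fa(\Res V)\]
are morphisms of Drinfeld--Yetter $\Q(\fa)$--modules. So is the middle one, by
Theorem \ref{ss:EK} (3). The composition is invertible by (1).

(3) We have $M=M_1\ten M_2$, where $M_k=U\fb_k$, and $\fb_k$ acts and coacts on
the $k$th factor only. The maps $\eta$ and $e_V$ are the products of their
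counterparts for the two summands, and
$J^\fb_{M,V}=J^{\fb_1}_{M_1,V}J^{\fb_2}_{M_2,V}$ by Lemma \ref{ss:sums}. The maps
built from $\fb_1$ commute with those built from $\fb_2$.
\end{pf}

\section{An equivalence of braided pre--Coxeter categories}\label{s:cox}

In this section, we prove the transfer theorem for an arbitrary split
diagrammatic Lie bialgebra. From now on, $\Phi$ is assumed to be factorisable.

\subsection{Diagrams and nested sets \cite[Sect.~2, 5 and 7]{ATL19}}

Let $D$ be a finite graph with no loops or multiple edges. Its full subgraphs are
called subdiagrams. Two of them are orthogonal, $B_1\perp B_2$, if they are disjoint
and not joined by an edge, and their union is then written $B_1\sqcup B_2$.

For $B'\subseteq B$, a {\it nested set} on $B$ relative to $B'$ is a collection of
non--empty connected subdiagrams of $B$, any two of which are comparable or
orthogonal, which contains the connected components of $B$ and $B'$, and no other
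subdiagram of $B'$. The maximal ones form the set $\Mns(B,B')$.

A {\it split diagrammatic Lie bialgebra} is a Lie bialgebra $\fb$ with idempotent
endomorphisms $\theta_B$, $B\subseteq D$, such that $\theta_D=\id$,
$\theta_B\theta_{B'}=\theta_{B'}=\theta_{B'}\theta_B$ for $B'\subseteq B$, and
$\theta_{B_1\sqcup B_2}=\theta_{B_1}+\theta_{B_2}$. Set $\fb_B=\theta_B\fb$. Then
$(\fb_{B'},\fb_B)$ is a split pair for $B'\subseteq B$, and
$\fb_{B_1\sqcup B_2}=\fb_{B_1}\oplus\fb_{B_2}$. We write $H_B,J^B,\Phi_B$ and
$\gamma_{B'B}$ for the objects attached to $\fb_B$ and $(\fb_{B'},\fb_B)$.

\subsection{Universal pre--Coxeter structures \cite[Sect.~9]{ATL19}}\label{ss:axioms}

Let $\UU^n_B$ be the algebra defined in \ref{ss:univ} for $\fb_B$ and the
idempotents $\theta_C$, $C\subseteq B$. For $B'\subseteq B$, restriction maps
$\UU^n_{B'}$ to $\UU^n_B$. Let $\UU^n_{B,B'}\subseteq\UU^n_B$ consist of the
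elements which commute with the action and coaction of $\fb_{B'}$ on
$V_1\ten\cdots\ten V_n$. For $x\in\UU^1_B$, we denote by $x_1,x_2,x_{12}$ its
values on $V_1$, $V_2$ and $V_1\ten V_2$, and use similar notation for $\UU^2_B$.

A braided pre--Coxeter structure with associators $\Phi_B$ and trivial vertical
joins consists of elements
\[J_\F\in\UU^2_{B,B'}\aand\Upsilon_{\G\F}\in\UU^1_{B,B'}\qquad\qquad
\F,\G\in\Mns(B,B')\]
which are equal to $1$ modulo $\hbar$, are equal to $1$ when one of the modules
is $\one$, and satisfy the following.
\begin{itemize}
\item[(P1)] $\Phi_B\,(J_\F)_{12,3}(J_\F)_{1,2}=(J_\F)_{1,23}(J_\F)_{2,3}\,\Phi_{B'}$,
and $J_\F=1$ if $B'=B$.
\item[(P2)] $J_\G=(\Upsilon_{\G\F})_{12}\,J_\F\,(\Upsilon_{\G\F})_1^{-1}(\Upsilon_{\G\F})_2^{-1}$
and $\Upsilon_{\mathcal H\G}\Upsilon_{\G\F}=\Upsilon_{\mathcal H\F}$.
\item[(P3)] If $\F',\G'\in\Mns(B',B'')$, then
\[J_{\F'\cup\F}=J_\F J_{\F'}\aand
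\Upsilon_{\G'\cup\G,\F'\cup\F}=\Upsilon_{\G\F}\Upsilon_{\G'\F'}\]
\item[(P4)] The identities in (P3) also hold if $\F',\G'\in\Mns(C,C')$ with $C\perp B$.
\end{itemize}
For any $\fb$, these elements define a braided pre--Coxeter category
$\mathbb{DY}^\Phi_\fb$, with categories $\DY^\Phi_{\fb_B}$, restriction functors
$F_\F=(\Res,J_\F)$, and De Concini--Procesi associators $\Upsilon_{\G\F}$. Those
arising in this way are called {\it universal}, or \PROP ic.

On the quantum side, $\mathbb{DY}^\adm_{\Q(\fb)}$ consists of the categories
$\DY^\adm_{\Q(\fb_B)}$ and the strict monoidal functors $\Res$, with trivial
associators and joins. To extend the functors $H_B$ to an equivalence
$\mathbb{DY}^\Phi_\fb\to\mathbb{DY}^\adm_{\Q(\fb)}$ means to give monoidal
isomorphisms $\gamma_\F:\Res\circ H_B\Rightarrow H_{B'}\circ F_\F$ such that
\cite[3.6, 4.1]{ATL19}
\begin{equation}\label{eq:equiv}
\gamma_\G=\Upsilon_{\G\F}\gamma_\F\aand\gamma_{\F'\cup\F}=\gamma_{\F'}\gamma_\F
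\end{equation}
for any $\F,\G\in\Mns(B,B')$ and $\F'\in\Mns(B',B'')$.

\subsection{The intertwiner of a nested set}\label{ss:gammaF}

Let $\F\in\Mns(B,B')$. List the members of $\F$ which are not contained in $B'$ as
$C_1,\ldots,C_m$, in such a way that $C_k\subseteq C_l$ implies $k\leqslant l$.
Let $C_k^-$ be the union of the members of $\F$ properly contained in $C_k$, and set
\[\gamma_\F=\gamma_{C_1^-C_1}\cdots\gamma_{C_m^-C_m}\in\UU^1_B\]
Two such lists differ by exchanges of consecutive incomparable members. These are
orthogonal, so the corresponding factors commute, and $\gamma_\F$ is well--defined.

\begin{lemma}\hfill
\begin{enumerate}
\item $\gamma_\F$ is an isomorphism $\Res H_B(V)\to H_{B'}(\Res V)$.
\item $\gamma_{\F'\cup\F}=\gamma_{\F'}\gamma_\F$ for any $\F'$ as in {\rm (P3)} or
{\rm (P4)}.
\end{enumerate}
\end{lemma}
\begin{pf}
Set $B_k=B'\cup C_1\cup\cdots\cup C_k$, so that $B_0=B'$ and $B_m=B$. Each component
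of $B'$, and each $C_j$ with $j<k$, is either properly contained in $C_k$ or
orthogonal to it. Hence $B_{k-1}=C_k^-\sqcup E_k$ and $B_k=C_k\sqcup E_k$ for some
$E_k\perp C_k$. By Theorem \ref{ss:gamma} (1) and (3),
$\gamma_{B_{k-1}B_k}=\gamma_{C_k^-C_k}$, and therefore
\[\gamma_\F=\gamma_{B_0B_1}\gamma_{B_1B_2}\cdots\gamma_{B_{m-1}B_m}\]
Thus (1) follows from Theorem \ref{ss:gamma} (2). For (2), list the members of $\F'$
before those of $\F$. In case (P3), the resulting chain $(B_k)$ is the concatenation
of the chains of $\F'$ and $\F$. In case (P4), the claim holds by definition.
\end{pf}

\subsection{The transfer theorem}\label{ss:precox}

The following contains \cite[Thm.~1.15]{ATL19}.

\begin{theorem}
The elements
\begin{equation}\label{eq:JF}
J_\F=(\gamma_\F)_{12}\,J^B\,(\gamma_\F)_1^{-1}(\gamma_\F)_2^{-1}\,(J^{B'})^{-1}
\aand
\Upsilon_{\G\F}=\gamma_\G\gamma_\F^{-1}
\end{equation}
form a braided pre--Coxeter structure with trivial vertical joins. For any split
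diagrammatic Lie bialgebra $\fb$, $(H_B,\gamma_\F)$ is an equivalence of braided
pre--Coxeter categories $\mathbb{DY}^\Phi_\fb\to\mathbb{DY}^\adm_{\Q(\fb)}$.
\end{theorem}
\begin{pf}
By Lemma \ref{ss:gammaF} (1), $J_\F$ is an automorphism of
$H_{B'}(\Res(V_1\ten V_2))$, and $\Upsilon_{\G\F}$ is one of $H_{B'}(\Res V_1)$.
They lie in $\UU^2_{B,B'}$ and $\UU^1_{B,B'}$ by Lemma \ref{ss:full}. They inherit
their normalisations from $J^B$ and $\gamma_\F$.

(P1) Since $H_B$ is monoidal, $K=J^B$ satisfies
$\Phi_BK_{12,3}K_{1,2}=K_{1,23}K_{2,3}$. So does its gauge transform $K=J_\F J^{B'}$,
because $\Phi_B$ commutes with $(\gamma_\F)_{123}$. By the $\fb_{B'}$--invariance of
$J_\F$, this reads
\[\Phi_B(J_\F)_{12,3}(J_\F)_{1,2}\cdot J^{B'}_{12,3}J^{B'}_{1,2}=
(J_\F)_{1,23}(J_\F)_{2,3}\cdot J^{B'}_{1,23}J^{B'}_{2,3}\]
It remains to substitute
$J^{B'}_{1,23}J^{B'}_{2,3}=\Phi_{B'}J^{B'}_{12,3}J^{B'}_{1,2}$. If $B'=B$, then
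$\gamma_\F$ is an empty product and $J_\F=1$.

(P2) follows from \eqref{eq:JF}, since $(\Upsilon_{\G\F})_1$ and $(\Upsilon_{\G\F})_2$
commute with $J^{B'}$.

(P3) Since $\gamma_{\F'}\in\UU^1_{B'}$, $J_\F$ commutes with $(\gamma_{\F'})_{12}$,
and $\Upsilon_{\G\F}$ with $\gamma_{\G'}$. By Lemma \ref{ss:gammaF} (2),
\begin{align*}
J_{\F'\cup\F}&=(\gamma_{\F'})_{12}\,J_\F J^{B'}\,(\gamma_{\F'})_1^{-1}(\gamma_{\F'})_2^{-1}(J^{B''})^{-1}
=J_\F J_{\F'}\\
\Upsilon_{\G'\cup\G,\F'\cup\F}&=\gamma_{\G'}\Upsilon_{\G\F}\gamma_{\F'}^{-1}
=\Upsilon_{\G\F}\Upsilon_{\G'\F'}
\end{align*}

(P4) By Lemmas \ref{ss:sums} and \ref{ss:gammaF} (2), each factor in \eqref{eq:JF}
is the product of a term built from $\fb_B$ and one built from $\fb_C$, and the two
kinds of terms commute.

Finally, the definition of $J_\F$ says exactly that $\gamma_\F$ is monoidal, and
\eqref{eq:equiv} holds by construction.
\end{pf}

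\remark For any associator and any split pair, the first formula in \eqref{eq:JF},
with $\gamma_{\fa,\fb}$ in place of $\gamma_\F$, defines a tensor structure on $\Res$
in the same way. Together with
$u_{\fa,\fb,\fc}=\gamma_{\fa,\fc}(\gamma_{\fa,\fb}\gamma_{\fb,\fc})^{-1}$, this gives
the $2$--functoriality of $H_\fb$ proved in \cite[Thms.~1.6, 1.7]{ATL18}.

\section{Quantum Kac--Moody algebras}\label{s:km}

In this section, we apply Theorem \ref{ss:precox} to the negative Borel subalgebra
of a Kac--Moody algebra, and add the local monodromies.

\subsection{Extended Kac--Moody algebras}\label{ss:ext}

Let $(a_{ij})$ be a generalised Cartan matrix with diagram $D$, and $d_i$ positive
integers with $d_ia_{ij}=d_ja_{ji}$. Let $\h$ be a realisation, not necessarily
minimal, with simple roots $\alpha_i$, coroots $h_i$, and a non--degenerate symmetric
form such that $\langle h_i,\cdot\rangle=d_i^{-1}\alpha_i$. Assume given
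non--degenerate subspaces $\h_B\subseteq\h$, increasing with $B$, such that $\h_D=\h$,
$h_i\in\h_B$ for $i\in B$, and $\h_{B_1\sqcup B_2}$ is the orthogonal direct sum of
$\h_{B_1}$ and $\h_{B_2}$.

The {\it extended} Kac--Moody algebra of \cite[Sect.~12]{ATL19} is the case in which
$\h_B$ has basis $\{h_i,\lambda_i^\vee\}_{i\in B}$, with
$\alpha_i(\lambda_j^\vee)=\delta_{ij}$ and
$\langle\lambda_i^\vee,\lambda_j^\vee\rangle=0$.

Let $\g$ be the Kac--Moody algebra with Cartan subalgebra $\h$, $\g_B$ the subalgebra
generated by $\h_B$ and $\{e_i,f_i\}_{i\in B}$, and $\fb_B$ its negative Borel
subalgebra. Then $\fb=\fb_D$ is a Lie bialgebra, with $\delta|_\h=0$ and
$\delta(f_i)=\frac{d_i}2(h_i\ten f_i-f_i\ten h_i)$. It is split diagrammatic:
$\theta_B$ projects $\h$ orthogonally onto $\h_B$, fixes $f_i$ for $i\in B$, and
kills the other $f_i$.

Set $q=e^{\hbar/2}$, $q_i=q^{d_i}$ and $K_i=q_i^{h_i}$. The quantum group $\Uh\g$ has
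the usual generators $\h,E_i,F_i$, and we use the coproduct of \cite{L}\footnote{The
formulae printed in \cite[13.1]{ATL19} give the opposite coproduct. The present one
is that for which the $R$--matrix and coproduct identity take the form stated there.}
\[\Delta(E_i)=E_i\ten1+K_i\ten E_i\aand\Delta(F_i)=F_i\ten K_i^{-1}+1\ten F_i\]
The subalgebra $\Uh\fb$ is presented by the generators $\h,F_i$, the relations
$[\h,\h]=0$, $[h,F_i]=-\alpha_i(h)F_i$, and the quantum Serre relations. It has
idempotents $\theta_B$ defined as above, with images $\Uh\fb_B$.

\subsection{Category $\cO_\infty$}\label{ss:O}

A module $V$ over $U\g_B\fml$ or $\Uh\g_B$ lies in $\cO_\infty^\sint$ if it is the
sum of its weight spaces $V_\lambda$, $\lambda\in\h_B^*$, and the $\g_B$--module
$V/\hbar V$ is integrable, and locally finite under the positive Borel subalgebra.
The same finiteness conditions then hold modulo any power of $\hbar$. These
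categories are stable under tensor products and restriction.

Let $\omega_B\in\h_B\ten\h_B$ be the canonical element, and $t_\lambda\in\h_B$ the
vector dual to $\lambda\in\h_B^*$, so that $t_{\alpha_i}=d_ih_i$. The classical and
quantum $R$--matrices have the form
\[r_B=\tfrac12\omega_B+\sum_{i\in B}d_if_i\ten e_i+\cdots\qquad\quad
R_B=q^{\omega_B}\Bigl(1+\sum_{i\in B}(q_i-q_i^{-1})F_i\ten E_i+\cdots\Bigr)\]
where the omitted terms have higher weight. Let $p_0$ be the projection of $\fb_B$,
$\Q(\fb_B)$ or $\Uh\fb_B$ onto its component of degree zero in the root lattice, and
set $\pi^*_0=(p_0\ten\id)\circ\pi^*$ and $\rho_0^*=(p_0\ten\id)\circ\rho^*$. Say that
a Drinfeld--Yetter $\fb_B$--module (resp. an admissible Drinfeld--Yetter
$\Uh\fb_B$--module) is a {\it weight module} if it is the sum of its weight spaces
and, for $v\in V_\lambda$,
\begin{equation}\label{eq:weight}
\pi^*_0(v)=\tfrac12\,t_\lambda\ten v\qquad\qquad
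(\text{resp. }\rho_0^*(v)=q^{t_\lambda}\ten v)
\end{equation}

We use Drinfeld's realisation of $\g_B$ and $\Uh\g_B$ as quotients of the doubles of
their Borel subalgebras \cite[\S13]{Dr} (cf. \cite[\S4.2]{EK6}) in the following form.
The action on a weight module extends uniquely to $\g_B$ (resp. $\Uh\g_B$) so that
the coaction is $v\mapsto r_B(1\ten v)$ (resp. $v\mapsto R_B(1\ten v)$). This
identifies $\cO^\sint_\infty$ with a full braided monoidal subcategory of
Drinfeld--Yetter modules, which we denote by
\[\cO^{\Phi,\sint}_{\infty,\g_B}\subset\DY^\Phi_{\fb_B}\aand
\cO^\sint_{\infty,\Uh\g_B}\subset\DY^\adm_{\Uh\fb_B}\]
Since $\theta_{B'}\ten\id$ maps $r_B$ to $r_{B'}$ and $R_B$ to $R_{B'}$, the functor
$\Res$ is the usual restriction on these subcategories.

\subsection{Restriction to the Cartan subalgebra}\label{ss:cartan}

The maps $\h\to\fb\xrightarrow{p_0}\h$ form a split pair. Since $\delta|_\h=0$,
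$\Q(\h)$ is the undeformed Hopf algebra $S\h\fml$.

\begin{lemma}
For any $V\in\DY^\Phi_\fb$, the actions of $\h$ on $V$ and on $H_\fb(V)$ coincide,
and $\rho_0^*=\exp(\hbar\pi_0^*)$.
\end{lemma}
\begin{pf}
Consider first the functor $H_\h$. Drinfeld--Yetter $\h$--modules are modules over the
commutative algebra $A=S(\h\oplus\h^*)$, and the universal formulae give elements
$\rho(h)\in A\fml$ for $h\in\h$, $\rho^*\in(S\h\ten A)\fml$ and
$J^\h\in A^{\ten2}\fml$. Since $J^\h$ commutes with the other two, the monoidality of
$H_\h$ says that $\rho(h)$ and the second leg of $\log\rho^*$ are primitive, that is
of degree $1$ in $A$. The coefficient of $\hbar^d$ in $\rho(h)$ involves $d$ coactions
and $d+1$ actions, so it vanishes unless $d=0$. The one in $\log\rho^*$ involves $d$
coactions, so it vanishes if $d>1$. By Theorem \ref{ss:EK} (2), $\rho(h)=h$ and
$\log\rho^*=\hbar\pi^*$.

By Theorem \ref{ss:gamma}, it remains to check that $\gamma_{\h,\fb}$ commutes with
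the action of $\h\oplus\h^*$ on $V$. The latter is the Cartan subalgebra of the
restricted double of $\fb$. It normalises $\fb$ and its dual, so the bracket, the
cobracket, $p_0$, $\pi$ and $\pi^*$ are equivariant under it. So is, therefore, any
universal morphism.
\end{pf}

\subsection{Identification of $\Q(\fb)$ with $\Uh\fb$}\label{ss:DJ}

\begin{proposition}
There is a canonical isomorphism of Hopf algebras $\Uh\fb\to\Q(\fb)$, which is the
identity on $\h$ and modulo $\hbar$, and intertwines $\theta_B$ and $\Q(\theta_B)$ for
any $B\subseteq D$.
\end{proposition}
\begin{pf}
$\Q(\fb)$ inherits the root lattice grading of $\fb$, and $\Q(\fb)_0=\Q(\h)$. The map
$P(x)=S(p_0(x_{(1)}))x_{(2)}$ projects $\Q(\fb)$ onto
\[N=\{x\in\Q(\fb)\mid(p_0\ten\id)\Delta(x)=1\ten x\}\]
and $P(ax)=\varepsilon(a)P(x)$ for $a\in\Q(\h)$. Set $F_i=P(f_i)$. Then $F_i=f_i$
modulo $\hbar$, so $\Q(\fb)_{-\alpha_i}=\Q(\h)F_i$, and $N_{-\alpha_i}=\sfk\fml F_i$.
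Since $[\h,N]\subseteq N$ and $\Delta(N)\subseteq N\ten\Q(\fb)$, it follows that
\[[h,F_i]=c_i(h)F_i\aand\Delta(F_i)=F_i\ten g_i+1\ten F_i\]
for some $c_i(h)\in\sfk\fml$ and $g_i\in\Q(\h)$.

To find these, let $V$ be the Verma module over $U\g\fml$ generated by a vector $v$
of highest weight $0$, and set $w=F_iv\in H_\fb(V)$. As a vector of $V$, $w$ has weight
$-\alpha_i$, and it is non--zero modulo $\hbar$. By Lemma \ref{ss:cartan}, the following
hold in $H_\fb(V)$
\[hv=0\qquad hw=-\alpha_i(h)w\qquad\rho_0^*(v)=1\ten v\qquad\rho_0^*(w)=K_i^{-1}\ten w\]
The first two identities give $c_i=-\alpha_i$. Now apply $p_0\ten\id$ to \eqref{eq:qDY}
with $x=F_i$. Only the term $1\ten F_i\ten g_i$ of $(\Delta\ten\id)\Delta(F_i)$
contributes, so that $\rho_0^*(w)=g_i\ten w$, and $g_i=K_i^{-1}$.

These relations imply that, for $i\neq j$, the quantum Serre element $\sigma$ in
$F_i,F_j$ satisfies
\[\Delta(\sigma)=\sigma\ten K_i^{a_{ij}-1}K_j^{-1}+1\ten\sigma\]
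by the usual $q$--binomial computation \cite[Lemma 4.10]{Ja}. If $\sigma\neq0$, its
leading coefficient in $\hbar$ is a primitive element of $U\fb$, hence an element of
$\fb$, of weight $-(1-a_{ij})\alpha_i-\alpha_j$. This is not a root, so $\sigma=0$.

We thus get a morphism of Hopf algebras $\Uh\fb\to\Q(\fb)$. It is bijective modulo
$\hbar$, since the Serre relations present $\fb$ \cite{GK}. It is therefore bijective,
because its source is $\hbar$--adically complete and separated, and its target
topologically free. Finally, $\Q(\theta_B)$ commutes with $P$, so it fixes $F_i$ for
$i\in B$ and kills the other $F_i$.
\end{pf}

\subsection{The equivalence on category $\cO_\infty$}\label{ss:Oeq}

We henceforth identify $\Q(\fb_B)$ and $\Uh\fb_B$.

\begin{proposition}
$H_B$ restricts to an equivalence
$\cO^{\Phi,\sint}_{\infty,\g_B}\to\cO^\sint_{\infty,\Uh\g_B}$.
\end{proposition}
\begin{pf}
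By Lemma \ref{ss:cartan} applied to $\fb_B$, and \eqref{eq:weight}, $V$ is a weight
module if and only if $H_B(V)$ is, and their weight spaces then coincide. In that case,
$F_i$ acts as $f_i$ modulo $\hbar$. Moreover, comparing the terms of degree $-\alpha_i$
in $\rho^*=1\ten\id+\hbar\pi^*$ mod $\hbar^2$ shows that $E_i$ acts as $e_i$ modulo
$\hbar$. Thus $V$ and $H_B(V)$ reduce to the same $\g_B$--module, and one lies in
$\cO^\sint_\infty$ if and only if the other does. Since $H_B$ is an equivalence, the
result follows.
\end{pf}

\remark The same proof applies to any category of weight modules defined by conditions
on the weight spaces and on the reduction modulo $\hbar$. In particular, everything
below also holds for the integrable Drinfeld--Yetter modules of \cite[13.7]{ATL19}.

\subsection{Quantum Weyl group operators}\label{ss:qW}

Let $T_i$ be Lusztig's operator $T''_{i,1}$, and $S_i^\hbar=T_i\,q_i^{h_i^2/4}$. On
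integrable modules, $S_i^\hbar$ maps $V_\lambda$ to $V_{s_i\lambda}$. These operators
satisfy the braid relations, and the coproduct identity
\begin{equation}\label{eq:copr}
\Delta(S_i^\hbar)=q^{-\zeta_i}R_{\{i\}}^{21}\cdot S_i^\hbar\ten S_i^\hbar
\end{equation}
\cite[5.3.4, 39.4, 41.2]{L}, \cite[\S4.1]{TL}. Here, $\zeta_i$ is the canonical element
of the centre $\h_{\{i\}}\cap\ker\alpha_i$ of $\g_{\{i\}}$, so that
$q^{-\zeta_i}R_{\{i\}}$ is the $R$--matrix of $\Uh\mathfrak{sl}_2^{\alpha_i}$. This
defines the braided Coxeter category $\mathbb O^\sint_{\infty,\Uh\g}$.

For $V\in\cO^{\Phi,\sint}_{\infty,\g_{\{i\}}}$, let $S^\hbar_i$ act on $H_{\{i\}}(V)$,
and set
\begin{equation}\label{eq:S}
S_i=\gamma_{\emptyset\{i\}}\,S_i^\hbar\,\gamma_{\emptyset\{i\}}^{-1}
\end{equation}
A braided Coxeter structure is {\it universal} if its pre--Coxeter structure is, and its
local monodromies have the following form \cite[12.11]{ATL19}.

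\begin{lemma}
There is an element $\underline S_i$ of weight zero in the group
$G=1+\hbar U\g_{\{i\}}\fml$ such that $S_i=\widetilde s_i\,\underline S_i$ on every $V$,
where $\widetilde s_i=\exp(e_i)\exp(-f_i)\exp(e_i)$.
\end{lemma}
\begin{pf}
Since $\fb_{\{i\}}$ is finite--dimensional, the universal formulae for
$\gamma_{\emptyset\{i\}}$, $\rho$ and $\rho^*$ have coefficients in $U\g_{\{i\}}$, which
do not depend on $V$. The component of $(P\ten\id)\circ\rho^*$ of degree $-\alpha_i$ is
$(q_i-q_i^{-1})F_i\ten E_i$. Thus $\gamma_{\emptyset\{i\}}\in G$, and $E_i,F_i$ act on
$H_{\{i\}}(V)$ through elements of $U\g_{\{i\}}\fml$ equal to $e_i,f_i$ modulo $\hbar$.
By \cite{Sa},
\[T_i=\mathsf e(q_i^{-1}E_iK_i^{-1})\,\mathsf e(-F_i)\,\mathsf e(q_iE_iK_i)\,q_i^{h_i(h_i+1)/2}\]
where $\mathsf e$ is the $q$--exponential
\[\mathsf e(z)=\sum_{n\geqslant0}q_i^{-n(n-1)/2}\frac{z^n}{[n]_{q_i}!}
=\exp\Bigl(\sum_{n\geqslant1}\frac{(1-q_i^2)^n}{n(1-q_i^{2n})}\,z^n\Bigr)\]
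The $n$th coefficient in the last sum is divisible by $\hbar^{n-1}$. Each of the three
$q$--exponentials therefore acts as $\exp(x+\hbar y)$, where $x$ is $e_i$ or $-f_i$, and
$y\in U\g_{\{i\}}\fml$. The operator $u(t)=\exp(-tx)\exp(t(x+\hbar y))$ satisfies
\[u'(t)=\hbar\,e^{-t\ad x}(y)\,u(t)\aand u(0)=1\]
Since $\ad x$ is locally nilpotent on $U\g_{\{i\}}$, solving this order by order in
$\hbar$ shows that $\exp(x+\hbar y)\in\exp(x)G$. As $\exp(e_i)$ and $\exp(-f_i)$ normalise
$G$, we get $S_i=\widetilde s_i\,\underline S_i$ with $\underline S_i\in G$. Both $S_i$ and
$\widetilde s_i$ map $V_\lambda$ to $V_{s_i\lambda}$, so $\underline S_i$ may be replaced
by its component of weight zero.
\end{pf}

\subsection{Proof of Theorem \ref{ss:main}}

By Propositions \ref{ss:DJ} and \ref{ss:Oeq}, Theorem \ref{ss:precox} restricts to a
universal braided pre--Coxeter category $\mathbb O^{\Phi,\sint}_{\infty,\g}$ with the
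properties listed in (1), and to an equivalence $(H_B,\gamma_\F)$ of braided pre--Coxeter
categories from it to $\mathbb O^\sint_{\infty,\Uh\g}$. This equivalence preserves local
monodromies if and only if these are given by \eqref{eq:S}. We check that they satisfy the
two required axioms.

Let $i\in B$, and let $\F\in\Mns(B,\emptyset)$ contain $\{i\}$. By Lemma \ref{ss:gammaF},
$\gamma_\F=\gamma_{\emptyset\{i\}}\gamma'$, where $\gamma'$ is an isomorphism of
$\Uh\g_{\{i\}}$--modules $H_B(V)\to H_{\{i\}}(\Res V)$. Thus $S_i$ acts on $F_\F(V)$ as
$\gamma_\F S_i^\hbar\gamma_\F^{-1}$, with $S_i^\hbar$ acting on $H_B(V)$. It follows that,
for any $\G\in\Mns(B,\emptyset)$,
\[\Ad(\Upsilon_{\G\F})(S_i)=\gamma_\G\,S_i^\hbar\,\gamma_\G^{-1}\]
This proves the braid relations. It also shows that $\gamma_\G$ intertwines the actions of
the generalised braid group of $B$ on $H_B(V)$ and $F_\G(V)$.

The functor $H_{\{i\}}$ is braided and preserves the action of the central element
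$\zeta_i$, and $\gamma_{\emptyset\{i\}}$ is a monoidal isomorphism. Conjugation by
$\gamma_{\emptyset\{i\}}\ten\gamma_{\emptyset\{i\}}$ therefore turns \eqref{eq:copr} into
the coproduct identity for $S_i$. The resulting structure is universal by Lemma
\ref{ss:qW}.\qed

\subsection{The central factor}\label{ss:central}

We conclude by showing that the factor $q^{-\zeta_i}$ in \eqref{eq:copr} cannot be removed
by another choice of local monodromies, on either side of the equivalence.

The extended algebra of type $\mathsf A_2$ has modules of rank one on which $h_1,h_2$ act by
zero and $\lambda_1^\vee,\lambda_2^\vee$ by arbitrary scalars $t_1,t_2$. A local monodromy
$S_i$ acts on such a module by an invertible scalar $\chi_i(t_i)$. The braid relation gives
$\chi_1(t_1)=\chi_2(t_2)$, so $\chi_i$ is constant. On the other hand,
\[\omega_{\{i\}}=h_i\ten\lambda_i^\vee+\lambda_i^\vee\ten h_i-2\lambda_i^\vee\ten\lambda_i^\vee\]
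so that \eqref{eq:copr} without $q^{-\zeta_i}$ would give $\chi_i(2t)=q^{-2t^2}\chi_i(t)^2$
for all $t\in\sfk$. This is a contradiction.

The factor disappears if $\lambda_i^\vee$ is omitted from the basis of $\h_B$ whenever $i$ is
an isolated vertex of $B$. The resulting subspaces still satisfy the assumptions of
\ref{ss:ext}, with $\h=\h_D$, so the above proof applies to them. Moreover,
$\g_{\{i\}}=\mathfrak{sl}_2^{\alpha_i}$ and $\zeta_i=0$, so the coproduct identity holds
exactly as stated in \cite[4.1]{ATL19}.

\end{document}
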